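# Every generalized $G_2$-theta function extends to $\mathrm{Spin}_7$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be any smooth, connected, projective complex curve of genus at least $2$. We prove that, at every level, each generalized $G_2$-theta function over $C$ is the restriction of a generalized $\mathrm{Spin}_7$-theta function. The ring of $G_2$-theta functions is thus a quotient of the ring of theta functions of a classical group.

**Keywords.** Generalized theta functions, principal bundles, spinors, Borel–Weil–Bott theory.

**MSC.** 14H60, 14D23.

## 1. Introduction

Let $C$ be a smooth, connected, projective complex curve of genus $g\ge2$. If $G$ is a simple and simply connected group, $\mathcal M(G)$ stands for the stack of principal $G$-bundles on $C$, and $\mathcal L$ for the positive generator of its Picard group. The generalized $G$-theta functions of level $k$ are the sections of $\mathcal L^k$.

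For classical groups these spaces have been studied at all levels, notably through strange duality [MO]. One would like to express the theta functions of exceptional groups in terms of classical ones. To our knowledge, the comparisons obtained so far concern level one.

Grégoire [G] restricts level one $G_2$-theta functions to $SL_3$ and $SO_4$. She deduces that they are spanned by Pfaffian sections $\Delta_\kappa$, indexed by the even theta-characteristics, when $C$ has no vanishing theta-null and satisfies cubic normality. Grégoire and Pauly [GP] prove this for a general curve, using a theorem of Abe [A]. Dualities between level one spaces of exceptional groups are proved in [BP] and [M]. These works use conformal embeddings, which require the larger group to be at level one.

We treat all levels and all curves, by means of the inclusion $G_2\subset\mathrm{Spin}_7$.

**Theorem A.** *For every curve $C$ of genus $g\geq 2$ and every $k\ge0$, the restriction map*
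$$H^0(\mathcal M(\mathrm{Spin}_7),\mathcal L^k)\longrightarrow H^0(\mathcal M(G_2),\mathcal L^k)$$
*is surjective.*

We also obtain the following two statements. The second removes the hypotheses on the curve in [G, §5] and [GP, Corollary 3.2].

**Theorem B.** *For every curve $C$ of genus $g\ge 2$:*

1. *the morphism $M(G_2)\to M(\mathrm{Spin}_7)$ of moduli spaces of semistable bundles is a closed immersion;*
2. *the sections $\Delta_\kappa$ span $H^0(\mathcal M(G_2),\mathcal L)$.*

The embedding $G_2\subset \mathrm{Spin}_7$ is not conformal, so the flatness argument of [B1] cannot be used to vary the curve. The rank of a restriction map can indeed drop on special curves. For $\mathrm{Spin}_7\subset\mathrm{Spin}_9$, both level one spaces have a basis of Pfaffians indexed by the even $\kappa$ [B2], and those with $h^0(\kappa)>0$ restrict to zero.

A $G_2$-bundle is a $\mathrm{Spin}_7$-bundle with a section of norm one of its spinor bundle. We study the stack $Z$ of all nonzero sections up to scalars. The norm of a section is constant on $C$, so the natural equations of $Z$ satisfy $g$ relations and their Koszul complex is not exact. We replace it by an infinite resolution in the manner of Tate [Ta], which we push forward as in the Kempf–Lascoux–Weyman method [W].

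Each finite part of this resolution is controlled by Teleman's Borel–Weil–Bott theorem [T]. The idea of applying that theorem locally on powers of $C$ comes from Teleman's appendix to [HL]. The main difficulty is the infinite tail. We control it through the locus of isotropic sections, a Drinfeld compactification [BG], by weight arguments of the kind used in [TW] and [HL]. This settles $k\ge2$. Level one needs a separate argument, given in Section 5.

**Notation.**

- $K$ is the canonical bundle of $C$, and $\Omega=H^0(C,K)$.
- $C^{(\delta)}$ is the symmetric product.
- $R\Gamma_C$ is the derived direct image along $C$.
- $\mathrm{Sym}^m$ of a complex is the derived symmetric power.
- A complex is *built from* given complexes if it has a filtration with these as graded pieces.

## 2. Principal $G_2$-bundles arising from sections of the spinor bundle

### 2.1. The spin representation

Let $S$ be the $8$-dimensional spin representation of $\mathrm{Spin}_7$, with invariant form $q(s)=\langle s,s\rangle$. The group acts transitively on $\{q=1\}$ with stabilizer $G_2$, and transitively on the nonzero isotropic vectors [I]. The stabilizer of an isotropic line is a parabolic subgroup $\Pi=L\ltimes U$ of dimension $15$, with
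$$L=\{(A,u)\in GL_3\times\mathbb G_m\mid\det A=u^2\}.$$

Let $\mathcal S$ be the vector bundle associated with $S$. An $L$-bundle consists of a rank $3$ bundle $E$, a line bundle $\xi$ and an isomorphism $\det E\simeq\xi^2$. Its associated bundles are
$$\mathfrak u=E\oplus\Lambda^2E,\qquad \mathcal S=\xi\oplus(\xi\otimes E^*)\oplus(\xi\otimes\Lambda^2E^*)\oplus\xi^{-1}.\tag{1}$$
The central cocharacter $\eta(t)=(t^2,t^3)$ has weight $2$ on $E$ and $3$ on $\xi$.

The Dynkin index of $S$ is $2$ for both $\mathrm{Spin}_7$ and $G_2$. Hence $\det R\Gamma_C(\mathcal S)=\mathcal L^{-2}$, and $\mathcal L$ restricts to $\mathcal L$ [LS].

### 2.2. The stack of sections

Let $Z$ be the stack of pairs $(P,[s])$, where $P$ is a $\mathrm{Spin}_7$-bundle and $[s]$ is a line in $H^0(C,\mathcal S)$. Let $\mathcal O(-1)$ be the tautological line bundle. The function $q(s)$ is constant on $C$, so it defines a section of $\mathcal O(2)$, whose zero locus we call $Z_0$. The map $\mathcal M(G_2)\to Z\setminus Z_0$ is an étale double cover, with involution $s\mapsto-s$.

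Let $\Sigma_\delta\subset Z_0$ be the locally closed substack on which the zero scheme of $s$ is a relative divisor $\Delta$ of degree $\delta$. It is closed in the open substack $Z_{\le\delta}=Z\setminus\bigcup_{\delta'>\delta}\Sigma_{\delta'}$. On $\Sigma_\delta$, the section $s$ spans an isotropic line subbundle $\xi$ of class $\mathcal O(\Delta)$. Therefore
$$\Sigma_\delta=\mathcal M(\Pi)\times_{\mathrm{Pic}(C)}C^{(\delta)}.$$
We also set $Y_\delta=\mathcal M(L)\times_{\mathrm{Pic}(C)}C^{(\delta)}$. By (1), $\deg\mathfrak u=6\delta$. So $\Sigma_\delta$ is smooth, and
$$\dim\Sigma_\delta=15(g-1)-6\delta+\delta-g=14(g-1)-1-5\delta.\tag{2}$$
In particular $\dim Z=14(g-1)$.

### 2.3. A resolution of the structure sheaf

For an integer $R\geq0$, let $\mathcal U_R\subset\mathcal M(\mathrm{Spin}_7)$ be the quasi-compact open substack where $\mu_{\max}(\mathcal S)\le R$. Choose a reduced divisor $D$ of degree $>R+2g-2$. On $\mathcal U_R$ we have vector bundles
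$$A=H^0(\mathcal S(D))\longrightarrow J=H^0(\mathcal S(D)|_{2D})\xrightarrow{\ \partial\ }B=H^0(\mathcal S(D)|_D),$$
and $[A\to B]$ represents $R\Gamma_C(\mathcal S)$. The ranks $\alpha$ of $A$ and $\beta$ of $B$ satisfy $\beta-\alpha=8(g-1)$.

Let $\pi:\mathbb P_R\to\mathcal U_R$ be the bundle of lines $[a]$ in $A$. Over $\mathcal U_R$, the stack $Z$ is the zero locus of the section $\partial a$ of $B(1)$. Let $\mathrm{Kos}$ be the Koszul complex of this section.

For $\omega\in\Omega$, consider the quadratic form $q_\omega(j)=\sum_{y\in D}\mathrm{Res}_y\,q(j)\omega$ on $J$. It vanishes on the image of $A$ by the residue theorem, and it vanishes on $\ker\partial$. Let
$$\mathcal T=\{(\omega,\phi)\in\Omega\oplus(B^*\otimes J^*)\mid \phi(\partial j,j)=q_\omega(j)\text{ for all }j\in J\}.$$
Since $q_\omega$ vanishes on $\ker\partial$, there is an exact sequence
$$0\to\Lambda^2B^*\to\mathcal T\to\Omega\otimes\mathcal O\to0.$$
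Polarization gives
$$\phi(\partial j,u)=2\sum_{y\in D}\mathrm{Res}_y\langle j,u\rangle\omega\qquad(u\in\ker\partial).\tag{3}$$

Let $\mathcal K$ be the graded commutative algebra on $\mathbb P_R$ generated by $B^*(-1)$ in degree $-1$ and $\mathcal T(-2)$ in degree $-2$, with the two copies of $\Lambda^2B^*(-2)$ identified. Extend the Koszul differential by
$$d(\omega,\phi)=\phi(\cdot,a).$$
We choose the sign of $\Lambda^2B^*\to\mathcal T$ so that the two differentials agree on $\Lambda^2B^*$. We have $d^2=0$ because $q_\omega(a)=0$.

Let $F_j\subset\mathcal K$ be the subcomplex of elements of degree at most $j$ in $\mathcal T$. Then
$$F_j/F_{j-1}=\mathrm{Kos}\otimes\mathrm{Sym}^j\Omega\,(-2j)[2j].\tag{4}$$

**Proposition 2.1.**

1. *The complex $\mathcal K$ is a resolution of $\mathcal O_Z$. The stack $Z$ is a normal local complete intersection, and $Z_0$ is a Cartier divisor.*
2. *For $n\ge1$, the cohomology sheaves of $\mathcal K/F_{n-1}$ lie in degrees $-2n-i$ with $0\le i\le g-1$. In degree $-2n-i$ the sheaf is $V_i\otimes\mathcal O_Z(-2n-2i)$, for a vector space $V_i$.*
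3. *The complex $R\pi_*(F_{n-1}/\mathcal O)$ is built from the complexes*
$$\mathrm{Sym}^j\Omega\otimes\mathcal L^{-2}\otimes\mathrm{Sym}^{m}R\Gamma_C(\mathcal S)\,[m+1],\qquad m=8(g-1)+2j,\quad 0\le j<n.$$

*Proof.* (1) Away from $Z$ the complex $\mathrm{Kos}$ is exact, hence so is $\mathcal K$. Near a point $(P,[s])$ of $Z$, split $\mathcal T\to\Omega$ and trivialize $\mathcal O(1)$.

The section $s$ has at most $R$ zeros, so it is nonzero at more than $2g-2$ points of $D$. By (3), the map $d:\Omega\to B^*$ is injective at our point. Write locally $B^*=B'\oplus d\Omega$. Then $Z$ is defined by the $\beta-g$ equations in $B'$. The complex $\mathcal K$ is the tensor product of their Koszul complex with $\Lambda(d\Omega)\otimes\mathrm{Sym}\,\Omega$, and this last factor is a resolution of $\mathcal O$. Moreover
$$\dim\mathbb P_R-(\beta-g)=21(g-1)+\alpha-1-\beta+g=14(g-1).$$
So the equations form a regular sequence, and $\mathcal K$ resolves $\mathcal O_Z$.

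By (2), $Z_0$ is a Cartier divisor. The stack $Z$ is smooth off $Z_0$. It is also smooth along $\Sigma_0$, where this divisor is smooth. The remaining locus has codimension at least $6$, so $Z$ is normal.

(2) The local description shows that $d$ induces $\mathcal H^{-1}(\mathrm{Kos})\simeq\Omega\otimes\mathcal O_Z(-2)$, and that $\mathcal H^{-i}(\mathrm{Kos})$ is its $i$-th exterior power. By (4), the spectral sequence of the filtration starts with
$$\Lambda^i\Omega\otimes\mathrm{Sym}^j\Omega\otimes\mathcal O_Z(-2i-2j)\quad\text{in degree }-i-2j,\qquad j\ge n.$$
Its differential is the standard map $\Lambda^i\otimes\mathrm{Sym}^j\to\Lambda^{i+1}\otimes\mathrm{Sym}^{j-1}$. Only the cokernels at $j=n$ survive, and the cokernel for $i=g$ is zero.

(3) Only negative twists occur in $F_{n-1}/\mathcal O$, and for $p>0$
$$R\pi_*\mathcal O(-p)=\mathrm{Sym}^{p-\alpha}A\otimes\det A\,[1-\alpha].$$
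Use $\Lambda^rB^*=\Lambda^{\beta-r}B\otimes\det B^{-1}$, and put $i=r+2j-\alpha$. The term $\Lambda^rB^*(-r-2j)$ of (4) gives
$$\mathrm{Sym}^iA\otimes\Lambda^{m-i}B\otimes\det A\otimes\det B^{-1}\quad\text{in degree }-1-i.$$
The differentials are induced by $A\to B$, so we obtain the stated complex. ∎

### 2.4. The normal cone to a stratum

On $\Sigma_\delta$, let $W=H^0((\xi^\perp/\xi)|_\Delta)\otimes\mathcal O(1)$ and $Q=H^0(\mathcal O_\Delta)\otimes\mathcal O(2)$. These bundles have ranks $6\delta$ and $\delta$, and $q$ induces a quadratic map $W\to Q$.

**Lemma 2.2.** *Let $\mathcal I$ be the ideal of $\Sigma_\delta$ in $Z_0$. Then $\bigoplus_t\mathcal I^t/\mathcal I^{t+1}$ is the quotient of $\mathrm{Sym}\,W^*$ by the $\delta$ quadrics $Q^*$, which form a regular sequence in each fibre. In particular each $\mathcal I^t/\mathcal I^{t+1}$ is locally free, and $\omega_{\Sigma_\delta/Z_0}=\det W\otimes\det Q^{-1}$.*

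*Proof.* We work locally and fix a generator $s$ of the line $[s]$. The image of $\mathrm{ad}\,P\to\mathcal S$, $X\mapsto Xs$, is $\xi^\perp(-\Delta)$. The first order deformations of $(P,s)$ in $Z_0$ and in $\Sigma_\delta$ are, respectively,
$$\mathbb H^1(\mathrm{ad}\,P\to\xi^\perp)\quad\text{and}\quad\mathbb H^1(\mathrm{ad}\,P\to\xi^\perp(-\Delta)+\xi).$$
The second complex has torsion cokernel, so its $\mathbb H^2$ vanishes. The quotient of the two spaces is therefore $W$, and $\mathcal I/\mathcal I^2=W^*$.

Extend $\Delta$ locally to a relative divisor over a neighbourhood in $Z_0$. The coefficients of $s|_\Delta$ lie in $\mathcal I$. Modulo $\mathcal I^2$ they give a linear map $W\to H^0(\xi^\perp|_\Delta)$ lifting the identity of $W$. Since $q(s|_\Delta)=0$, the quadrics $Q^*$ vanish in $\mathcal I^2/\mathcal I^3$.

Their zero locus in a fibre of $W$ is a product of schemes
$$\{v\in(\mathbb C[x]/x^n)^6\mid q(v)=0\},$$
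one for each point of $\Delta$, with $n$ its multiplicity. The vectors of order $j<n/2$ form a set of dimension $6(n-j)-(n-2j)\le5n$. The others form a set of dimension at most $3n$. So the quadrics are a regular sequence.

Finally, $Z_0$ is a local complete intersection in which $\Sigma_\delta$ is smooth of codimension $5\delta$. Formally it is thus defined by $\delta$ equations, of order at least $2$ in the $6\delta$ normal coordinates. Their quadratic parts span a module containing $Q^*$, so they form a basis of $Q^*$. Initial forms which are a regular sequence generate the initial ideal. The formula for $\omega_{\Sigma_\delta/Z_0}$ follows by adjunction. ∎

## 3. Vanishing theorems on $\mathcal M(\mathrm{Spin}_7)$ and on the stack of sections

### 3.1. Results of Teleman and Woodward

We recall three facts.

**(BWB)** [T]. Let $l\ge0$ and $N=l+h^\vee$, with $h^\vee$ the dual Coxeter number of $G$. Attach irreducible representations of highest weights $\lambda_i$ to distinct points of $C$, and let $\mathcal V$ be the tensor product of the corresponding evaluation bundles.

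If $(\lambda_i+\rho,\gamma)\in N\mathbb Z$ for some $i$ and some root $\gamma$, then $H^*(\mathcal M(G),\mathcal L^l\otimes\mathcal V)=0$. Otherwise the $\lambda_i$ are called regular, and the cohomology is concentrated in degree $\sum_i\mathrm{len}(\lambda_i)$, where
$$\mathrm{len}(\lambda)=\sum_{\gamma>0}\lfloor(\lambda+\rho,\gamma)/N\rfloor.$$
This is the number of affine walls between $\lambda+\rho$ and the fundamental alcove. Long roots have square length $2$.

**(Weights)** [TW, §§1.7–1.11]. Let $\Pi=L\ltimes U$ be any parabolic subgroup, and $\eta$ a central cocharacter of $L$ with positive weights on $\mathfrak u$. The map $\mathcal M(\Pi)\to\mathcal M(L)$ is an iterated torsor under the stacks $[H^1/H^0]$ of the graded pieces of $\mathfrak u$, and $\eta$ contracts it onto its zero section.

Let $\mathcal X\to\mathcal Y$ be its restriction over an open substack, or the base change $\Sigma_\delta\to Y_\delta$. For a perfect complex $\mathcal F$ on $\mathcal X$, the complex $R\Gamma(\mathcal X,\mathcal F)$ is built from the summands of $\eta$-weight zero in
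$$R\Gamma\big(\mathcal Y,\ \mathcal F|_{\mathcal Y}\otimes\mathrm{Sym}\,R\Gamma_C(\mathfrak u^*\otimes K)\big).\tag{5}$$
If $\mathcal X$ is a Harder–Narasimhan stratum with normal bundle $\nu$, cohomology with supports in $\mathcal X$ is obtained by replacing $\mathcal F$ with $\mathcal F\otimes\det\nu\otimes\mathrm{Sym}\,\nu\,[-\mathrm{rk}\,\nu]$.

**(Finiteness)** [TW, Lemma 1.5 and §1.11]. Let $\mathcal F$ be the product of $\mathcal L^l$, $l\ge0$, with evaluation bundles and complexes $R\Gamma_C$ of associated bundles. Then only finitely many strata have summands of weight zero. So the cohomology of $\mathcal F$ is computed on any large enough finite open union of strata. When the data vary over a base variety, the direct image is bounded and coherent.

### 3.2. Symmetric powers

Let $\Lambda$ be a line bundle of degree $2\delta\ge0$. Let $\mathcal N_\Lambda$ be the stack of rank $3$ bundles $E$ with an isomorphism $\det E\simeq\Lambda$. Its Picard group is freely generated by $\mathcal D=\det R\Gamma_C(E)^{-1}$. For $k\ge2$ we consider the complexes
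$$\mathcal F=\mathcal D^k\otimes\mathcal V\otimes\mathrm{Sym}^{s_1}R\Gamma_C(E^*\otimes K)\otimes\mathrm{Sym}^{s_2}R\Gamma_C(\Lambda^2E^*\otimes K).\tag{6}$$
Here $\mathcal V$ is an evaluation bundle which is a direct summand of a tensor product of $\tau$ fibres $E_y^*$. We put
$$\sigma=\tau+s_1+2s_2.$$
The finiteness statement also holds on $\mathcal N_\Lambda$, with $\Lambda$ varying, since inequality (9) of Appendix B bounds the strata which contribute.

**Lemma 3.1.** *Let $\lambda$ be a regular dominant weight.*

1. *If $G=\mathrm{Spin}_7$, $l\ge0$ and $\lambda$ occurs in $S^{\otimes n}$, then $\mathrm{len}(\lambda)\le9n/10$.*
2. *If $G=SL_3$, $l\ge2$ and $\lambda$ occurs in a product of $n$ fundamental representations, then $\mathrm{len}(\lambda)\le2n/5$.*

*Proof.* See Appendix A. ∎

**Proposition 3.2.**

1. *For $l\ge0$ and $p>m$, we have $H^p(\mathcal M(\mathrm{Spin}_7),\mathcal L^l\otimes\mathrm{Sym}^mR\Gamma_C(\mathcal S))=0$.*
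2. *For $\mathcal F$ as in (6) and $p>s_1+s_2+\frac25\tau$, we have $H^p(\mathcal N_\Lambda,\mathcal F)=0$.*

*Proof.* We first check that (BWB) holds on $\mathcal N_\Lambda$. Choose a point $x$ away from the marked points. After twisting and dualizing, $\Lambda$ is $\mathcal O$ or $\mathcal O(x)$. In the second case, the stack of sequences $0\to E'\to E\to\mathbb C_x\to0$ is a $\mathbb P^2$-bundle over both $\mathcal N_\Lambda$ and $\mathcal M(SL_3)$. It transforms $\mathcal D^k$ into $\mathcal L^k\otimes\mathrm{Sym}^k(E'_x)^*$, and the new weight is regular of length $0$.

We treat both statements together. In (1) put $\tau=0$, and in (2) put $m=s_1+s_2$. By the Künneth formula, the cohomology in question is a direct summand of $R\Gamma(C^m,\mathcal G)$ for a bounded coherent complex $\mathcal G$. The derived fibre of $\mathcal G$ at $(x_1,\dots,x_m)$ is the cohomology of $\mathcal L^l$, respectively $\mathcal D^k\otimes\mathcal V$, twisted by evaluation bundles at the $x_i$.

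Consider the locus where the $x_i$ take exactly $r$ distinct values outside the points carrying $\mathcal V$. It has dimension $r$. By Lemma 3.1, such a value, taken $n$ times, contributes at most $n-1$ to the degree in (BWB). The points carrying $\mathcal V$ contribute at most $\frac25\tau$ plus the number of $x_i$ located there.

So the fibre lies in degrees $\le m-r+\frac25\tau$. By Nakayama's lemma the same holds for the stalk. The support of $\mathcal H^j(\mathcal G)$ thus has dimension at most $m+\frac25\tau-j$, and the hypercohomology spectral sequence gives the result. ∎

**Proposition 3.3.** *There is a constant $c$, depending only on $g$, with the following property. If $\mathcal F$ is as in (6) and $\delta+\sigma\ge c$, then*
$$H^p(\mathcal N_\Lambda,\mathcal F)=0\qquad\text{for }p>\tfrac23(\delta+\sigma)-(g-1).$$

*Proof.* If $s_1\le2\delta-3(g-1)$, this follows from Proposition 3.2(2), because
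$$s_1+s_2+\tfrac25\tau\le\tfrac23\sigma+\tfrac13s_1\le\tfrac23(\delta+\sigma)-(g-1).$$
The case $s_1>2\delta-3(g-1)$ is a weight computation, given in Appendix B. ∎

### 3.3. Negative twists on $Z$

**Proposition 3.4.** *Let $k\ge2$. For every large even integer $w$,*
$$H^p(Z,\mathcal L^k(-w))=0\qquad\text{for }p>w-g.$$

*Proof.* On $Z\setminus Z_0$ the bundle $\mathcal O(2)$ is trivial. The cohomology there is a direct summand of $H^*(\mathcal M(G_2),\mathcal L^k)$, which lies in degree $0$ by (BWB). It remains to bound the cohomology of $Z_{\le\delta}$ with supports in $\Sigma_\delta$.

Filter the local cohomology by the order of the pole along $Z_0$, and then by the powers of $\mathcal I$. Since $Z_0$ is Gorenstein, Lemma 2.2 shows that it is built from the complexes
$$\mathcal L^k(-w+2j)\otimes\omega_{\Sigma_\delta/Z_0}\otimes(\mathcal I^t/\mathcal I^{t+1})^*\,[-5\delta-1],\qquad j\ge1,\ t\ge0,$$
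on $\Sigma_\delta$. Apply (5) to $\Sigma_\delta\to Y_\delta$, and restrict to the fibre of $Y_\delta$ over $\Delta\in C^{(\delta)}$.

The stack $\mathcal N_\Lambda\times B\mathbb G_m$, with $\Lambda=\mathcal O(2\Delta)$ and $\mathbb G_m$ acting through $\eta$, is a $\mu_3$-gerbe over this fibre. We may therefore compute cohomology on it. By (1), the factors restrict as follows.

- $\mathcal L$ becomes $\mathcal D$, with weight $-4\delta$.
- $\mathcal O(-1)$ is trivial, with weight $3$.
- $W$ is built from $\delta$ fibres $E_y^*$ of weight $-2$ and $\delta$ fibres $\Lambda^2E_y^*$ of weight $-4$.
- $Q$ is trivial of weight $-6$, so $\omega_{\Sigma_\delta/Z_0}$ is trivial of weight $-12\delta$.

The subbundle $(\mathcal I^t/\mathcal I^{t+1})^*\subset\mathrm{Sym}^tW$ is associated with a subrepresentation of $SL_3(\mathcal O_\Delta)$, since the quadrics are invariant. So it is built from evaluation bundles $\mathcal V$ as in (6), each of weight $-2\tau$.

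We thus obtain complexes of the form (6), and the weight is zero exactly when
$$3(w-2j)=(4k+12)\delta+2\sigma.\tag{7}$$
For fixed $w$ this leaves finitely many strata and finitely many terms.

Their direct images on $C^{(\delta)}$ are coherent. A term whose fibre cohomology lies in degrees $\le b$ therefore contributes only in degrees $\le 6\delta+1+b$.

If $\delta+\sigma<c$, we can take $b=\sigma$ by Proposition 3.2. The degree is then at most $6c+1$, which is at most $w-g$ for large $w$. Otherwise Proposition 3.3 bounds the degree by
$$6\delta+1+\tfrac23(\delta+\sigma)-(g-1)=\tfrac13(20\delta+2\sigma)+2-g\le w-2j+2-g\le w-g.$$
The last two inequalities use (7), $k\ge2$ and $j\ge1$. ∎

## 4. Surjectivity of the restriction map in levels $k\ge2$

**Lemma 4.1.** *Every $\theta\in H^0(\mathcal M(G_2),\mathcal L^k)$ is the pull-back of a section of $\mathcal L^k$ on $Z$.*

*Proof.* The central element $-1\in\mathrm{Spin}_7$ identifies $(P,s)$ with $(P,-s)$, and it acts trivially on $\mathcal L$. So $\theta$ descends to $Z\setminus Z_0$.

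A power of $\mathcal L$ descends to an ample line bundle on $M(G_2)$ and on $M(\mathrm{Spin}_7)$, with the same sections as on the stacks [KNR, LS]. The morphism $M(G_2)\to M(\mathrm{Spin}_7)$ is therefore finite. Hence $\theta$ is integral over the ring of $\mathrm{Spin}_7$-theta functions. Since $Z$ is normal and $Z\setminus Z_0$ is dense, $\theta$ extends to $Z$. ∎

**Theorem 4.2.** *Theorem A holds for $k\ge2$.*

*Proof.* Let $\theta\in H^0(Z,\mathcal L^k)$. Choose $n\geq 1$ so that Proposition 3.4 applies to all even $w\ge2n$. By Proposition 2.1(1), $\theta$ defines a class in $H^0(\mathbb P_R,\mathcal L^k\otimes\mathcal K)$ for each $R$. Let $o_R$ be its image in $H^0(\mathbb P_R,\mathcal L^k\otimes\mathcal K/F_{n-1})$. We claim that $o_R=0$.

Choose the divisors $D$ increasing with $R$. Then $\mathbb P_R$ is locally closed in $\mathbb P_{R+1}$, and the bundles $B,J$ for $R$ are direct summands of those for $R+1$. Restriction of linear and bilinear forms defines a filtered morphism between the complexes $\mathcal K$. It commutes with the differentials by (3), and it induces the restriction maps on the sheaves of Proposition 2.1(2).

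It follows that the homotopy limit over $R$ of $R\Gamma(\mathbb P_R,\mathcal L^k\otimes\mathcal K/F_{n-1})$ is built from
$$V_i\otimes R\Gamma\big(Z,\mathcal L^k(-2n-2i)\big)[2n+i],\qquad 0\le i\le g-1.$$
Since $2n+i>(2n+2i)-g$, its $H^0$ vanishes by Proposition 3.4. This $H^0$ maps onto the inverse limit of the groups containing the $o_R$. The $o_R$ form a compatible system, so they all vanish.

Thus $\theta$ comes from $H^0(\mathbb P_R,\mathcal L^k\otimes F_{n-1})$ for every $R$. Keep $n$ fixed and take $R$ large. By (Finiteness) and Proposition 3.2(1),
$$H^{m+1}\big(\mathcal U_R,\mathcal L^{k-2}\otimes\mathrm{Sym}^mR\Gamma_C(\mathcal S)\big)=0$$
for the finitely many $m$ in Proposition 2.1(3). Hence $H^0(\mathbb P_R,\mathcal L^k\otimes F_{n-1}/\mathcal O)=0$, and $\theta$ comes from
$$H^0(\mathbb P_R,\mathcal L^k)=H^0(\mathcal U_R,\mathcal L^k)=H^0(\mathcal M(\mathrm{Spin}_7),\mathcal L^k).$$
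The resulting $\mathrm{Spin}_7$-theta function agrees with $\theta$ on a nonempty open substack of the integral stack $\mathcal M(G_2)$, hence on all of it. Lemma 4.1 completes the proof. ∎

## 5. Surjectivity of the restriction map in level one

The sections $\Delta_\kappa$ are Pfaffians of the rank $7$ orthogonal bundle twisted by $\kappa$, so they come from $\mathcal M(\mathrm{Spin}_7)$. Write $H_n=H^0(\mathcal M(SL_2),\mathcal L^n)$.

Grégoire and Pauly prove that, for every curve, restriction along $SL_2\times SL_2\to G_2$ identifies $H^0(\mathcal M(G_2),\mathcal L)$ with the invariants of $H_1\otimes H_3$ under the $2$-torsion of the Jacobian [GP, Theorem I]. They also show that the images of the $\Delta_\kappa$ span these invariants whenever the multiplication map $H_1\otimes H_2\to H_3$ is surjective [GP, §3.1]. Abe [A] proved this surjectivity for a general curve. We need it for all curves.

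**Lemma 5.1.** *The map $H_1\otimes H_2\to H_3$ is surjective.*

*Proof.* By strange duality [MO, Theorem 2], $H_3^*$ is the space of sections of $\Theta^2$ on the moduli of bundles of rank $3$ and slope $g-1$. The pairing is given by the theta section of the tensor product, which is multiplicative in direct sums. So a linear form annihilating $H_1\cdot H_2$ is a section $f$ vanishing on all sums of a line bundle and a rank $2$ bundle, both of slope $g-1$. Suppose that $f\ne0$.

Take the leading form of $f$ along the locus of bundles $\xi_1\oplus\xi_2\oplus\xi_3$, with the $\xi_i\in\mathrm{Pic}^{g-1}(C)$ distinct. It is a nonzero section of
$$(\Theta^2)^{\boxtimes3}\otimes\mathrm{Sym}^n\Big(\bigoplus_{i\ne j}H^0(K\xi_i\xi_j^{-1})\Big).$$
Choose a nonzero multihomogeneous component, and regard its $n$ factors as edges of a graph on $\{1,2,3\}$. No vertex is isolated, because $f$ vanishes on the direct sums above. After renumbering, there is an edge $e$ joining $1$ and $2$, and an edge $e'$ joining $3$ to one of them.

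Evaluating each factor at a point of $C$ gives a section of a line bundle on $\mathrm{Pic}^{g-1}(C)^3\times C^n$. It extends across the loci $\xi_i=\xi_j$, which have codimension $g\ge2$.

Let $X=\mathrm{Pic}^0(C)$, and let $\mathcal P$ be a normalized Poincaré bundle on $X\times C$. Put $\xi_1=a\otimes v$ and $\xi_2=b\otimes v^{-1}$, with $v\in X$. Let $z,z'$ be the points attached to $e,e'$. Fix general values of $a,b,\xi_3$ and of the other points. Up to inverting $v$, we obtain for general $z'$ a nonzero section on $X\times C$, with coordinates $(v,z)$, of
$$\big((\mathcal A\otimes\mathcal P_{z'}^{\pm1})\boxtimes K'\big)\otimes\mathcal P^2.$$
Here $\mathcal A$ is a fixed line bundle of class $4\Theta$, and $K'$ is a fixed line bundle of degree $2g-2$.

Let $\widetilde C$ be the curve of pairs $(z',\mathcal B)$ with $[2]^*\mathcal B\simeq\mathcal A\otimes\mathcal P_{z'}^{\pm1}$. Each such $\mathcal B$ is a principal polarization. The curve $\widetilde C$ is the pull-back of $[2]$ along an Abel–Jacobi embedding, so it is smooth and connected.

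Push forward by $[2]$ and then along $X$. The space of sections above becomes $\bigoplus_{\mathcal B}H^0(C,M_{\mathcal B})$, where
$$M_{\mathcal B}=K'\otimes\mathrm{pr}_{C*}(\mathcal B\otimes\mathcal P).$$
The Fourier transform of $\mathcal B$ has class $-\Theta$, so $M_{\mathcal B}$ is a line bundle of degree $g-2$. For fixed $z'$, the $M_{\mathcal B}$ form a coset of $X[2]$.

The locus in $\widetilde C$ where $M_{\mathcal B}$ is effective is closed and dominates $C$. It is thus all of $\widetilde C$. Adding a point of $C$, we find a coset of $X[2]$ contained in the theta divisor. This is impossible: the $X[2]$-translates of $2\Theta$ span $|2\Theta|$ by irreducibility of the theta group representation, and $|2\Theta|$ has no base point. ∎

*Proof of Theorems A and B.* Lemma 5.1 gives Theorem B(2), hence Theorem A for $k=1$. The case $k=0$ is trivial, and Theorem 4.2 covers the other levels. Finally, a suitable power of $\mathcal L$ is ample on both moduli spaces, and the map of its section rings is surjective. This gives Theorem B(1). ∎

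## Appendix A. Computation of the lengths

Put $x=\lambda+\rho$. Let $r_\gamma\in(0,N)$ be the residue of $(x,\gamma)$ modulo $N$. Then
$$N\,\mathrm{len}(\lambda)=\sum_{\gamma>0}(x,\gamma)-\sum_{\gamma>0}r_\gamma.\tag{8}$$

For $SL_3$ we have $N\geq5$, and the first sum is at most $2n+4$. The three residues are positive integers and are not all equal to $1$, so their sum is at least $4$. This proves Lemma 3.1(2).

For $\mathrm{Spin}_7$ we also have $N\ge5$. The positive roots are $e_i$ and $e_i\pm e_j$ with $i<j$, and $\rho=(\frac52,\frac32,\frac12)$. Since $\lambda_i\le n/2$, the first sum in (8) is
$$5x_1+3x_2+x_3\le\tfrac92n+\tfrac{35}2.$$
As for $SL_3$, the residues of the roots $e_i-e_j$ add up to at least $4$. It remains to show that the sum $T$ of the other six residues is at least $\frac{27}2$.

Let $r_1<r_2<r_3$ be the residues of the $x_i$, in increasing order, and let $r$ be their sum. They differ by integers, so $r_1\ge\frac12$, $r_2\ge\frac32$ and $r\ge\frac92$. The three sums $r_i+r_j$ are integers, distinct and nonzero modulo $N$.

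- If none of these sums exceeds $N$, then $T=3r\ge\frac{27}2$.
- If exactly one does, then $r\ge N+\frac32$ and $T=3r-N\ge2N+\frac92$.
- If at least two do, then $r\ge N+1+r_2\ge\frac{15}2$ and $T\ge r+1+2+3$.

In each case $T\geq\frac{27}{2}$. So $\mathrm{len}(\lambda)\le9n/(2N)$, which proves Lemma 3.1(1).

## Appendix B. Computation of the weights on $\mathcal N_\Lambda$

We complete the proof of Proposition 3.3. Here $O(1)$ denotes a quantity bounded in terms of $g$ only.

Consider a Harder–Narasimhan stratum of $\mathcal N_\Lambda$ with slopes $\mu_1\ge\mu_2\ge\mu_3$, counted with multiplicity. Put $z=\mu_1-\mu_3$. In this appendix, $\mathfrak u$ is the bundle of homomorphisms from lower to higher graded pieces of $E$, and $\nu=H^1(\mathfrak u^*)$ is the normal bundle. We have
$$\mathrm{rk}\,\nu=2z+O(1),\qquad h^0(\mathfrak u)\le2z+3.$$

If $z>0$, we use the rational central cocharacter
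$$\eta=(1,0,-1),\qquad(\tfrac12,\tfrac12,-1),\qquad\text{or}\qquad(1,-\tfrac12,-\tfrac12),$$
according as the slopes are distinct, $\mu_1=\mu_2$, or $\mu_2=\mu_3$. In each case the weights are as follows.

- $\mathcal D$ has weight $-z$, and $\det\nu$ has weight at most $-3z$.
- $\nu$ and $R\Gamma_C(\mathfrak u^*\otimes K)$ have weights at most $-1$.
- Each of the $\sigma$ tensor factors $E^*$ in (6) has weight at most $1$.
- Such a factor has weight at most $-\frac12$ if it is dual to the top graded piece. It has weight $0$ if it is dual to the middle one of three pieces.

Since $k\ge2$, a summand of weight zero can exist only if
$$\sigma\ge5z.\tag{9}$$

Assume now that $s_1>2\delta-3(g-1)=\chi(E)$. If $\mu_3>2g-2$, then $H^1(E)=0$ and
$$\mathrm{Sym}^{s_1}R\Gamma_C(E^*\otimes K)=\Lambda^{s_1}H^0(E)^*[-s_1]=0$$
near the stratum. So we may assume $\mu_3\le2g-2$.

The stack of graded bundles with semistable pieces has a good moduli space of dimension $O(1)$, hence cohomological dimension $O(1)$. By (5), the stratum contributes only in degrees
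$$p\le2z+e+O(1),$$
where $e$ is the number of odd generators in a monomial of weight zero in some fibre. These generators lie in $H^0(\mathfrak u)^*$, $H^0(E)^*$ and $H^0(\Lambda^2E)^*$, with $E$ replaced by its graded bundle. Each element of a basis occurs at most once.

Suppose $z>0$. Let $e_1$ count the generators in $H^0(E)^*$ and $H^0(\Lambda^2E)^*$ which involve the top piece. Let $e_2$ count those in $H^0(\mathfrak u)^*$ and, when there are three pieces $E_1,E_2,E_3$, those in $H^0(E_2)^*$ and $H^0(E_2\otimes E_3)^*$. Since $\mu_3\le2g-2$,
$$e\le e_1+e_2+O(1),\qquad e_2\le2z+2\max(\mu_2,0)+O(1).$$
The list of weights refines (9) to
$$\sigma\ge5z+\tfrac32e_1+e_2.$$
Also $\mu_2\le\delta-\mu_3/2$ and $\mu_3\ge-2z/3$, so $\max(\mu_2,0)\le\delta+z/3$. Combining these estimates,
$$p\le2z+\tfrac23(\sigma-5z)+\tfrac13e_2+O(1)\le\tfrac23(\delta+\sigma)-\tfrac49z+O(1).$$
This gives the required bound when $z\ge z_0$, for some $z_0$ depending only on $g$.

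If $z<z_0$, which includes the semistable case, then all slopes are $O(1)$, because $-2z/3\le\mu_3\le2g-2$. So $p=O(1)$, and the required bound holds once $\delta+\sigma$ exceeds a constant depending only on $g$. ∎
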